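\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Oo}{\mathcal O}
\newcommand{\U}{\mathcal U}
\newcommand{\Ss}{\mathcal S}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathsf M}
\newcommand{\Bor}{\mathsf{Bor}}
\newcommand{\LG}{\mathrm{LG}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ob}{ob}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\newcommand{\iEnd}{\underline{\mathrm{End}}}

\newtheorem{theoremi}{Theorem}[section]
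\newtheorem{corollaryi}[theoremi]{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\bf Existence and uniqueness of semiorthogonal decompositions\\ for families of projective homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ananyevskiy and Samokhin decomposed the derived category of the flag bundle of a torsor into derived categories of separable algebras over the base. We strengthen their theorem in two ways. First, such a decomposition exists for every smooth proper family, over any noetherian scheme, whose geometric fibres are homogeneous under affine algebraic groups; the stabilizers may be non-reduced. Second, for twisted forms under a semisimple group the components are forced. Only Tits algebras can occur, and any two decompositions have the same components with the same multiplicities, under a condition on the Galois action that holds for all inner forms and all absolutely simple groups.
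\end{abstract}

\tableofcontents

\section{Introduction}

A semiorthogonal decomposition cuts the derived category of a variety into smaller pieces. Over a non-closed field, or in a family, these pieces carry arithmetic information. The model case is the Severi--Brauer scheme of an Azumaya algebra $\A$ of degree $r$, for which Bernardara \cite{Ber09} found components given by modules over $\Oo_S,\A,\dots,\A^{\otimes(r-1)}$. This was extended to general bases in \cite{BS21} and to twisted Grassmannians in \cite{DRC25}. For an arbitrary twisted flag variety, Panin \cite{Pan94} computed the $K$-theory in terms of the separable algebras of Tits \cite{Tit71}. Samokhin and van der Kallen \cite{SvdK24} constructed full exceptional collections on all split flag varieties. Building on their work, Ananyevskiy and Samokhin \cite[Theorem~1.1]{AS26} decomposed $\D^b(\mathcal E/P)$ into derived categories of separable algebras over $S$. There $S$ is a smooth variety, $\mathcal E\to S$ is a torsor under a quasi-split semisimple group, and $P$ is a smooth parabolic subgroup.

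Their theorem raises two questions: which of its hypotheses are needed, and whether the algebras depend on the construction. We answer the first by keeping only the homogeneity of the fibres. By a \emph{homogeneous variety} we mean a projective variety over an algebraically closed field with a transitive action of a smooth connected affine group. No condition is imposed on the stabilizers.

\begin{theoremi}[Theorem~\ref{thm:existence}]\label{thm:A}
Let $S$ be a noetherian scheme and $X\to S$ a smooth proper morphism whose geometric fibres are homogeneous varieties. Then there is an $S$-linear semiorthogonal decomposition
\begin{equation}\label{eq:sod}
\Perf(X)=\langle \D_1,\dots,\D_m\rangle,\qquad \D_i\cong\Perf(S,\A_i),
\end{equation}
where the $\A_i$ are sheaves of separable algebras on $S$.
\end{theoremi}

If the fibres are flag varieties, then the family is locally constant by Demazure's rigidity theorem \cite{Dem77}, and the statement is obtained by twisting, much as in \cite{AS26}. In positive characteristic most homogeneous varieties are not flag varieties. The hypersurface $\sum x_i^py_i=0$ in $\PP^n\times\PP^n$, $n\ge2$, is the simplest example. Such varieties need be neither rigid nor Fano \cite{BMS26}, so the families in Theorem~\ref{thm:A} need not come from torsors. Over a field we obtain the following extension of Panin's theorem.

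\begin{corollaryi}
Let $X$ be a variety over a field $k$ that becomes a homogeneous variety over $\bar k$. Then $\D^b(X)$ decomposes into derived categories of separable $k$-algebras $A_i$, and $K_*(X)\cong\bigoplus K_*(A_i)$.
\end{corollaryi}

The second question has no formal answer. Semiorthogonal decompositions do not have the Jordan--H\"older property \cite{BGS14}. Moreover, the $K$-motive does not determine the algebras, already for a Severi--Brauer variety of index $6$ (Example~\ref{ex:six}). The derived category does determine them.

\begin{theoremi}[Theorem~\ref{thm:uniqueness}]\label{thm:B}
Let $X\to S$ be as in Theorem~\ref{thm:A}, with $S$ regular and connected with function field $K$. Suppose that $X_K$ is homogeneous under a simply connected semisimple $K$-group $G$; this is automatic for families of flag varieties. Let $\Gamma$ be the image of the Galois group of $K$ in the automorphism group of the Dynkin diagram of $G$. Let $(\A_i)$ and $(\A'_j)$ be the algebras of two arbitrary decompositions of the form \eqref{eq:sod}.
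\begin{enumerate}
\item Every simple factor of $(\A_i)_K$ is Brauer equivalent, over its centre, to a Tits algebra of $G$.
\item The algebras $\prod\A_i$ and $\prod\A'_j$ are Morita equivalent over $S$ in each of the following cases:
\begin{enumerate}
\item $\Gamma$ has a normal $\ell$-subgroup with cyclic quotient, for some prime $\ell$;
\item the geometric generic fibre is a product of Grassmannians.
\end{enumerate}
\end{enumerate}
\end{theoremi}

\noindent The conclusion of (2) says that the two decompositions have the same indecomposable components, counted with multiplicities. It applies in particular to
\begin{itemize}\itemsep0pt
\item all groups of inner type, where $\Gamma=1$;
\item all absolutely simple groups, including unitary and trialitarian ones, where $\Gamma\leqslant S_3$;
\item all separable Weil restrictions of generalized Severi--Brauer varieties.
\end{itemize}
In these cases the algebras found in \cite{AS26} are the only possible ones. We do not know whether (2) holds for every $\Gamma$. In general we prove only the weaker Proposition~\ref{prop:lattice}; see Remark~\ref{rem:open}.

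The proof of Theorem~\ref{thm:A} takes the collections of \cite{SvdK24,AS26} as input and proceeds by induction along fibrations, as in \cite{Sam07}. Maccan's classification \cite{Mac23a,Mac23b} provides a canonical smooth contraction of each fibre, and the main point is that this contraction does not jump in families. One fivefold in characteristic $2$ has to be treated directly. The proof of Theorem~\ref{thm:B} uses no particular collection in case (a). We study the characters of arbitrary exceptional objects and specialize their Euler pairing in a way that remembers central characters. This is a variant of Polishchuk's evaluation of equivariant Gram matrices at roots of unity \cite{Pol11}. Apart from Section~\ref{sec:recollection}, the two halves of the paper are independent.

We use the following conventions.
\begin{itemize}\itemsep0pt
\item Schemes are noetherian, and geometric points have algebraically closed residue fields.
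\item Functors on complexes are derived. For regular schemes $\Perf$ coincides with $\D^b$.
\item A \emph{separable algebra} on $S$ is \'etale locally a finite product of matrix algebras over $\Oo_S$.
\item A \emph{flag variety} is a variety isomorphic to $G/P$ with $G$ semisimple and $P$ a smooth parabolic subgroup. A \emph{homogeneous family} is a morphism as in Theorem~\ref{thm:A}.
\item The \emph{contraction} of a globally generated line bundle $L$ on $Y$ is the morphism $Y\to\Proj\bigoplus_t H^0(Y,L^t)$.
\end{itemize}

\section{Decompositions for homogeneous families}

\subsection{Recollection on relative exceptional collections}\label{sec:recollection}

In this section $f\colon X\to S$ is a smooth proper morphism with geometrically connected fibres. We give a fibrewise form of the separable-exceptional collections of \cite{AS26} and recall the rigidity of exceptional objects.

\begin{definition}
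A \emph{block collection} on $X/S$ is a sequence $M_1,\dots,M_m\in\Perf(X)$ with the following property. For every geometric point $s$, the fibre $X_s$ has a full exceptional collection, divided into $m$ consecutive blocks of pairwise orthogonal objects, such that $(M_i)_s$ is a direct sum of the objects of the $i$-th block with positive multiplicities.
\end{definition}

\begin{proposition}[{cf.\ \cite[Proposition~2.2.8]{AS26}}]\label{prop:sod}
For a block collection, the $\A_i:=f_*\iEnd(M_i)$ are separable algebras. The functors $N\mapsto f^*N\otimes_{\A_i}M_i$ are fully faithful and give a decomposition \eqref{eq:sod}.
\end{proposition}

\begin{proof}
By base change, $\A_i$ is a perfect complex whose geometric fibres are products of matrix algebras in degree $0$. Hence it is a separable algebra. Likewise $f_*\iHom(M_i,M_j)=0$ for $i>j$. A complex of modules over a separable algebra is perfect if and only if it is perfect over $\Oo_S$. So the $i$-th functor has the right adjoint $f_*\iHom(M_i,-)$, and the projection formula gives full faithfulness and semiorthogonality. An object killed by all these adjoints vanishes on every geometric fibre, and is therefore zero.
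\end{proof}

Conversely, given \eqref{eq:sod} with $S$-linear equivalences, the images $M_i$ of the free modules $\A_i$ satisfy $f_*\iEnd(M_i)=\A_i$ and form a block collection by base change.

\begin{lemma}[{cf.\ \cite{Ela09}, \cite[Lemma~2.2]{Pol11}}]\label{lem:rigid}
\leavevmode
\begin{enumerate}
\item Let $E,F\in\Perf(X)$, and suppose that $E_s\cong F_s$ is exceptional for a geometric point $s$. Then over a neighbourhood of $s$ the complex $N=f_*\iHom(E,F)$ is a line bundle, and $E\otimes f^*N\cong F$.
\item Let $S$ be the spectrum of a field and let a simply connected semisimple group $G$ act on $X$. Then every exceptional object admits a $G$-equivariant structure, and every isomorphism between two such equivariant objects is equivariant.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from base change and Nakayama's lemma, applied to $N$ and to the cone of the evaluation map.

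By the first claim, the geometric points $g$ with $g^*E\cong E$ form an open subgroup of $G$, hence all of $G$. Since $\Pic G=0$, the two pullbacks of $E$ to $G\times X$ are isomorphic. Normalize the isomorphism to be the identity over $1\in G$. It satisfies the cocycle condition because units on $G\times G$ are constant. Descent is effective for complexes without negative self-extensions \cite[\S2.1]{Lie06}. The last assertion holds because one-dimensional representations of $G$ are trivial.
\end{proof}

\subsection{Smooth contractions of homogeneous varieties}

In this section $Y$ is a homogeneous variety over an algebraically closed field of characteristic $p\ge0$. We single out a canonical fibration of $Y$.

The radical of the acting group acts trivially. So $Y=G/P$ with $G$ simply connected semisimple and $P$ a subgroup scheme containing a Borel subgroup $B$, whose roots we call positive. Let $P_i\geqslant B$ be the maximal smooth parabolic subgroup with $\mathfrak g_{-\alpha_i}\not\subset\Lie P_i$, and write $P_{\rm red}=\bigcap_{i\in I}P_i$. We denote the Frobenius isogeny by $F$.

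\begin{theorem}[{\cite{Wen93,Mac23a,Mac23b}; see also \cite{BMS26}}]\label{thm:maccan}
\leavevmode
\begin{enumerate}
\item The Schubert divisors give a basis $(L_i)_{i\in I}$ of $\Pic Y$ consisting of globally generated line bundles. Their non-negative combinations are exactly the effective classes, and exactly the nef classes. The contraction of $L_i$ is $\pi_i\colon Y\to Y_i=G/Q_i$, where $Q_i$ is generated by $P$ and $P_i$, and $(Q_i)_{\rm red}=P_i$.
\item One has $P=\bigcap_{i\in I}Q_i$.
\item Let $G$ be simple and $p>0$. Let $N_G$ be the kernel of the very special isogeny if the Dynkin diagram has an edge of multiplicity $p$, and the kernel of $F$ otherwise. Every non-smooth subgroup $Q$ with $Q_{\rm red}=P_i$ contains $N_G$, with two exceptions. They occur for $p=2$ in type $G_2$ and satisfy $P_1<Q<F^{-1}(P_1)$, where $\alpha_1$ is short. The two quotients $G/Q$ are $\PP^5$ and a smooth hyperplane section $\M$ of the Lagrangian Grassmannian $\LG(3,6)$.
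\end{enumerate}
\end{theorem}

\begin{definition}
We call $(L_i)$ the \emph{Schubert basis}; by (1) it depends only on the variety $Y$. Let $J(Y)\subseteq I$ be the set of $i$ for which $\pi_i$ is smooth. A variety is \emph{basic} if it is the product of a flag variety and a number, possibly zero, of copies of $\M$.
\end{definition}

\begin{proposition}\label{prop:contraction}
If $\dim Y>0$, then $J(Y)\ne\emptyset$. There is a Zariski locally trivial fibration $\pi\colon Y\to Y'$ such that $Y'$ is basic, the fibre is a homogeneous variety, and $\pi^*$ takes the Schubert basis of $Y'$ to $(L_i)_{i\in J(Y)}$. In particular, $\pi_i$ has a rational section for every $i\in J(Y)$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:maccan}(2), $P$ is a product of subgroups of the simple factors of $G$, so we may assume that $G$ is simple. The case $p=0$ is clear. Dividing by $N_G$ finitely many times, we may also assume that $N_G\not\leqslant P$.

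We need two observations on a positive root $\beta$ whose support contains $\alpha_i$, where $i\in I$.
\begin{itemize}
\item[(a)] \emph{If $\pi_i$ is smooth and $\mathfrak g_{-\beta}\subset\Lie Q_i$, then $\mathfrak g_{-\beta}\subset\Lie P$.} Indeed, the fibre $Q_i/P$ is then reduced, so the central torus of the Levi subgroup of $P_i$ acts trivially on it. This torus acts non-trivially on $\mathfrak g_{-\beta}$, which therefore maps to zero in the tangent space of the fibre.
\item[(b)] \emph{The orbit of $\beta$ under the Weyl group of $P_i$ contains a root of full support.} Indeed, it contains a root pairing non-negatively with all $\alpha_j^\vee$, $j\ne i$, and the Dynkin diagram is connected.
\end{itemize}

Suppose first that $J_0=\{i\in I\mid Q_i=P_i\}$ is not empty. Take $Y'=G/\bigcap_{i\in J_0}P_i$. The projection $Y\to Y'$ is locally trivial with homogeneous fibre, so $J_0\subseteq J(Y)$. If $i\in I\setminus J_0$, then $\Lie Q_i\ne\Lie P_i$. By (b), $\Lie Q_i$ contains some $\mathfrak g_{-\beta}$ with $\beta$ of full support. This root space is not contained in $\Lie P$, since $J_0\ne\emptyset$. Hence $i\notin J(Y)$ by (a).

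If $J_0$ is empty, then by Theorem~\ref{thm:maccan} we are in type $G_2$ with $p=2$, and $Q_1$ is one of the two exceptions. Take $Y'=G/Q_1$. If $I=\{1\}$, we are done. Otherwise repeated use of Theorem~\ref{thm:maccan}(3) gives $Q_2=F^{-r}(P_2)$ with $r\ge1$. Since $F^r(Q_1)=P_1$, the map $\pi_1$ is the pullback of the $\PP^1$-bundle $G/B\to G/P_1$ along the map $G/Q_1\to G/P_1$ induced by $F^r$. Finally, $\Lie Q_2=\mathfrak g$, whereas by (b) the algebra $\Lie Q_1\neq\mathfrak g$ misses some $\mathfrak g_{-\beta}$ with $\beta$ of full support. So $\pi_2$ is not smooth by (a).
\end{proof}

\begin{corollary}\label{cor:vanishing}
If $L$ is a non-negative combination of the $L_i$ with $i\in J(Y)$, then $H^{>0}(Y,L)=0$. In particular, $H^{>0}(Y,\Oo_Y)=0$.
\end{corollary}

\begin{proof}
For flag varieties this is Kempf's theorem. For $\M$ it follows from the vanishing of $H^{>0}(\LG(3,6),\Oo(t))$ for $t\ge-1$. In general, $\pi_*\Oo_Y=\Oo_{Y'}$ by induction on the dimension, and $L$ is pulled back from a nef bundle on $Y'$.
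\end{proof}

\subsection{Smooth contractions in families}

In this section $f\colon X\to S$ is a homogeneous family. We show that the fibrations of Proposition~\ref{prop:contraction} fit together over $S$.

\begin{proposition}\label{prop:constant}
Every geometric point of $S$ has an \'etale neighbourhood $U$, line bundles $(L_i)_{i\in I}$ on $X_U$, and a subset $J\subseteq I$ with the following property. On every geometric fibre $X_u$, the $L_i$ restrict to the Schubert basis and $J(X_u)=J$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:vanishing}, $\Pic_{X/S}$ is \'etale over $S$. So the Schubert basis of the given fibre extends to a connected \'etale neighbourhood $U$. Any two points of $U$ are joined by a chain of specializations and generizations. It therefore suffices to compare the geometric generic fibre $Y^\eta$ with the closed fibre $Y^0$ over a complete discrete valuation ring with algebraically closed residue field.

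Smoothness of $f$ and \'etaleness of $\Pic_{X/S}$ identify $\Pic Y^\eta$ with $\Pic Y^0$. A class that is effective on $Y^\eta$ is effective on $Y^0$, and a class that is nef on $Y^0$ is nef on $Y^\eta$. By Theorem~\ref{thm:maccan}(1), the Schubert bases correspond.

Let $i\in J(Y^0)$. By Corollary~\ref{cor:vanishing}, the sheaves $f_*L_i^t$, $t\ge0$, are free and commute with base change. Thus $X\to\Proj\bigoplus f_*L_i^t$ is a morphism of flat proper schemes that induces $\pi_i$ on both fibres. It is smooth along the closed fibre, hence smooth, and so $i\in J(Y^\eta)$.

Conversely, let $i\in J(Y^\eta)$. Intersection numbers are constant in the family, so $Y_i^\eta$ and $Y_i^0$ have the same dimension $d$. Let $\delta_\eta$ and $\delta_0$ be their degrees with respect to the ample bundles that pull back to $L_i$. Semicontinuity of $h^0(L_i^t)$ for $t\to\infty$ gives
\[
\delta_0\ge\delta_\eta>0 .
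\]
Let $Z\subseteq Y^\eta$ be the closure of a rational section of $\pi_i$, so that $L_i^d\cdot Z=\delta_\eta$. Let $Z_0$ be the specialization of this cycle. On $Y^0$ the morphism $\pi_i$ is flat, being equivariant, and its fibres are irreducible. If $\Phi$ is a reduced fibre and $e$ its multiplicity, then $L_i^d$ is numerically equivalent to $\delta_0e[\Phi]$. Therefore
\[
\delta_\eta=L_i^d\cdot Z_0=\delta_0\,e\,(\Phi\cdot Z_0).
\]
Since $\Phi\cdot Z_0$ is an integer, $e=1$. The fibres of $\pi_i$ on $Y^0$ are thus generically reduced homogeneous schemes. They are therefore smooth, and $i\in J(Y^0)$.
\end{proof}

\begin{corollary}\label{cor:factor}
The sheaf $\Pic_{X/S}$ is the direct image of $\Z$ from a finite \'etale $S$-scheme. If the fibres of $f$ have positive dimension, then $f$ factors as
\[
X\xrightarrow{\ h\ }X'\xrightarrow{\ g\ }S,
\]
where $h$ and $g$ are homogeneous families and the fibres of $g$ are basic of positive dimension.
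\end{corollary}

\begin{proof}
By Proposition~\ref{prop:constant}, the Schubert bases form a finite \'etale $S$-scheme, which gives the first claim. Over $U$, put $L=\bigotimes_{i\in J}L_i$ and $X'_U=\Proj\bigoplus f_*L^t$. By Corollary~\ref{cor:vanishing}, this scheme is flat over $U$ and its formation commutes with base change. On the fibres, $X_U\to X'_U$ is the fibration of Proposition~\ref{prop:contraction}. Hence $X_U\to X'_U$ and $X'_U\to U$ are smooth. The class of $L$ in $\Pic_{X/S}$ is canonical, so the $X'_U$ carry a descent datum. It is effective because basic varieties are Fano.
\end{proof}

The next lemma says that separable algebras on $X'$ come from $S$ up to Morita equivalence.

\begin{lemma}\label{lem:morita}
Let $g\colon X'\to S$ be a homogeneous family with basic fibres, and let $\B$ be a separable algebra on $X'$. There is a right $\B$-module $V$, locally free over $\Oo_{X'}$, such that for every geometric point $s$ one has
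\[
\B_s^{\rm op}\cong\prod_z\iEnd(V_z),\qquad V_s\cong\bigoplus_z V_z^{\oplus a_z}
\]
for some vector bundles $V_z$ on $X'_s$ and integers $a_z>0$.
\end{lemma}

\begin{proof}
The fibres of $g$ are smooth projective rational varieties. So they are simply connected and have trivial Brauer group \cite[Chapter~6]{CTS21}. By Stein factorization, the spectrum of the centre of $\B$ is pulled back from a finite \'etale $S$-scheme. Replacing $S$ by the components of that scheme, we may assume that $\B$ is an Azumaya algebra of degree $r$. We may also assume that $r>1$.

Let $q\colon\mathcal P\to X'$ be its Severi--Brauer scheme. Under $q_*$, line bundles of degree $1$ on the fibres of $q$ correspond to $\B$-modules of rank $r$. Such a line bundle exists on each $\mathcal P_s$. It extends to an \'etale neighbourhood of $s$, because $H^{>0}(\mathcal P_s,\Oo)=0$. We obtain an exact sequence of \'etale sheaves
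\[
0\to\Pic_{X'/S}\to\Pic_{\mathcal P/S}\to\Z\to0 .
\]
The boundary of $1$ is killed by $r$, since $\omega_q^{-1}$ has degree $r$. By Corollary~\ref{cor:factor} it lies in $H^1(S',\Z)$ for a finite \'etale $S$-scheme $S'$. This group is torsion-free, because $H^0(S',\Z)\to H^0(S',\Z/n)$ is surjective for all $n$. Hence $\Pic_{\mathcal P/S}$ has a global section of degree $1$.

This section gives $\B$-modules $V_U$ of rank $r$ over an \'etale covering of $S$, unique up to twists by line bundles from $U$. After twisting by a high power of $\omega_g^{-1}$, the $g_*V_U$ are vector bundles of positive rank. The automorphisms of the module $V_U$ are the units on $U$, and they act trivially on $V_U\otimes g^*(g_*V_U)^\vee$. These modules therefore glue to the required $V$.
\end{proof}

\subsection{The fivefold in characteristic two}

In this section we treat the variety $\M\subset\LG:=\LG(3,6)$. We write $\U$ for the tautological bundle. In characteristic zero the collections below are known from \cite{Sam01,Kuz06}; we need them in characteristic $2$.

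\begin{lemma}\label{lem:M}
The pairs $\Oo(j),\U^\vee(j)$ form a full exceptional collection on $\LG$ for $0\le j\le3$, and on $\M$ for $0\le j\le2$.
\end{lemma}

\begin{proof}
Let $\Ss$ be the tautological bundle on the quadric $\LG(2,4)$. Kempf's theorem and the sequence
\[
0\to\Ss\to\Oo^4\to\Ss(1)\to0
\]
show that $\Ss(-j)$ is acyclic for $0\le j\le2$. The bundles $\U(-j)$ and $(\iEnd(\U)/\Oo)(-j)$ are the direct images of the line bundles on $\mathrm{Sp}_6/B$ of weights $(-j,-j,-j-1)$ and $(1-j,-j,-j-1)$. On a fibre of $\mathrm{Sp}_6/B\to\PP^5$, both line bundles have the cohomology of $\Ss(-j)$. So they are acyclic for $0\le j\le2$. The remaining vanishings follow from the acyclicity of $\Oo(-1),\Oo(-2),\Oo(-3)$, the sequence $0\to\U\to\Oo^6\to\U^\vee\to0$, and Serre duality with $\omega=\Oo(-4)$. Thus the collection on $\LG$ is exceptional. The Koszul resolution of $\Oo_\M$ gives the same on $\M$.

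Let $\mathcal C$ be the category generated by the collection on $\LG$. It contains $\U(j)$ for $0\le j\le3$. The bundle $\Lambda^2\Oo^6$ has a filtration with factors $\U^\vee(-1)$, $\U\otimes\U^\vee$ and $\U(1)$. So $\mathcal C$ contains $\U\otimes\U^\vee(j)$ for $j=1,2$, and hence $\U\otimes\U(2)$. A non-zero section of $\U^\vee$ vanishes on a subvariety $Z\cong\LG(2,4)$, whose Koszul resolution has terms $\Oo(-1),\U^\vee(-1),\U,\Oo$. Therefore $\mathcal C$ contains $\Oo_Z(1)$, $\Oo_Z(2)$, $\Oo_Z(3)$ and $\U(2)|_Z$. It then contains $\Ss(2)$ and $\Ss(3)$. The zero locus of a non-zero section of $\Ss^\vee$ is a line $C$, so $\Oo_C(2),\Oo_C(3)\in\mathcal C$. An object of ${}^\perp\mathcal C$ thus vanishes on all these lines. They cover $\LG$, so the collection is full.

Now let $N\in\D^b(\M)$ be right orthogonal to the six bundles. Its direct image to $\LG$ lies in $\langle\Oo(-1),\U^\vee(-1)\rangle$, which is the derived category of a Kronecker quiver. It is therefore a direct sum of shifts of complexes $\Oo(-1)^a\to\U^\vee(-1)^b$. These complexes are generically exact, so each has at most one cohomology sheaf. It follows that every cohomology sheaf of $N$ is also right orthogonal to the six bundles. But $\M$ has six Bruhat cells, so $K_0(\M)$ has rank $6$. The classes of these sheaves are then torsion, their Hilbert polynomials vanish, and $N=0$.
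\end{proof}

\begin{lemma}\label{lem:Munique}
Up to isomorphism, $\U^\vee$ is the only globally generated exceptional bundle $E$ of rank $3$ on $\M$ with $\det E=\Oo(1)$ and $h^0(E)=6$.
\end{lemma}

\begin{proof}
The bundle $\U^\vee$ has these properties, and no higher cohomology, because $\U^\vee(-1)$ is acyclic on $\LG$. By Lemma~\ref{lem:rigid}, any such $E$ is $G_2$-equivariant. The representation $H^0(E)$ is non-trivial, since otherwise $E$ would be a trivial bundle. The restricted irreducible representations of $G_2$ in characteristic $2$ have dimensions $1,6,14,64$. By Steinberg's tensor product theorem, $H^0(E)$ is a Frobenius twist $V^{(r)}$ of the six-dimensional one.

The weights of $V$ are the short roots, which form a chain under simple reflections. So $V^{(r)}$ has a unique $B$-stable subspace of dimension $3$, and there is at most one equivariant morphism $\M\to\mathrm{Gr}(3,V^{(r)})$. Given two bundles as in the statement, one is therefore an iterated Frobenius pullback of the other. Comparing determinants shows that they are isomorphic.
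\end{proof}

\subsection{SODs for homogeneous families}

In this section we construct block collections, first for basic fibres and then in general.

\begin{proposition}\label{prop:basic}
A homogeneous family $f\colon X\to S$ with basic fibres has a block collection.
\end{proposition}

\begin{proof}
We may assume that $S$ is connected. It suffices to find a block collection over a connected finite \'etale cover $S'\to S$ whose blocks on a geometric fibre depend only on that fibre as a variety. Its direct image under $X_{S'}\to X$ is then a block collection on $X/S$.

\emph{Flag varieties.} By \cite{Dem77}, a smooth proper family of flag varieties is \'etale locally pulled back from a split flag scheme $G/P$ over $\Z$. Here $G$ can be chosen adjoint and such that $\mathrm{Aut}(G/P)$ is the semidirect product of $G$ and the group of diagram automorphisms preserving $P$. After a finite \'etale cover, $X$ is thus the twist of $G/P$ by a $G$-torsor.

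Let $\tilde P$ be the preimage of $P$ in the simply connected cover of $G$. Let $W^P$ be the set of minimal coset representatives, and let $e_v$ be the Steinberg weights. Choose a Euclidean norm invariant under the Weyl group $W$ and the diagram automorphisms. Order $W$ first by length, then by $\|e_v\|$, and then arbitrarily. For this order, \cite[\S14]{SvdK24} provides objects $\hat X_v\in\D^b(\operatorname{rep}\tilde P)$, $v\in W^P$, over $\Z$ and over every field, whose associated complexes form a full exceptional collection on $G/P$. They commute with base change: $\hat X_v$ is the projection of a Demazure module to the right orthogonal of the preceding ones tensored with all representations of the group \cite[Definition~3.2.3]{AS26}, and the triangle defining this projection commutes with base change.

Over a field, \cite[Proposition~3.2.12]{AS26} says that $\hat X_v$ does not depend on the arbitrary part of the order, and that objects with the same length and norm are orthogonal. We take these sets as blocks. A diagram automorphism transports the order to another one of the same kind, so it preserves each block. Hence every automorphism of a fibre does. The centre acts on $\hat X_v$ by a single character \cite[Lemma~3.5.3]{AS26}. Tensoring with a Weyl module of the opposite central character gives a $G$-equivariant complex. Twisting these complexes by the torsor and summing over each block gives the required collection.

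\emph{The fivefold $\M$.} The exceptional bundle $\U^\vee$ on a geometric fibre is unobstructed, so it extends to a bundle $E_U$ over an \'etale neighbourhood $U$. It has no higher cohomology, so the conditions of Lemma~\ref{lem:Munique} persist on nearby fibres. After shrinking $U$, the bundle $E_U$ thus restricts to $\U^\vee$ on every geometric fibre. By Lemma~\ref{lem:rigid}(1) it is unique up to a twist from $U$. Let $N_U$ be one of the six bundles $(\det E_U)^j$ and $E_U\otimes(\det E_U)^j$, $0\le j\le2$. Then $f_*N_U$ is a vector bundle of positive rank, and the bundles $N_U\otimes f^*(f_*N_U)^\vee$ glue as in Lemma~\ref{lem:morita}. By Lemma~\ref{lem:M}, we obtain a block collection with six blocks.

\emph{Products.} Pass to a cover on which $\Pic_{X/S}$ is constant. The set of $i$ with $Y_i\cong\M$ is then constant. Indeed, $\M$ has dimension $5$ and degree $16$, while flag fivefolds of Picard rank one have degree $1$, $2$ or $18$. Forming contractions as in Corollary~\ref{cor:factor}, we see that $X$ is a fibre product of a family of flag varieties and several families with fibre $\M$. Take external products of the collections above, and group them by the sum of their block numbers. By the K\"unneth formula this is a block collection. It is symmetric in the factors $\M$, so its blocks depend only on the fibre.
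\end{proof}

\begin{theorem}\label{thm:existence}
Every homogeneous family $X\to S$ has a block collection, and hence a decomposition \eqref{eq:sod}.
\end{theorem}

\begin{proof}
We assume that $S$ is connected and use induction on the relative dimension. Dimension $0$ is trivial. Otherwise factor the family as in Corollary~\ref{cor:factor}. By induction, $X/X'$ has a block collection $(M_i)$, with separable algebras $\B_i$ on $X'$. Choose modules $V_i$ over $\B_i$ as in Lemma~\ref{lem:morita}, and a block collection $(N_j)$ on $X'/S$ as in Proposition~\ref{prop:basic}. We claim that the objects
\[
h^*(N_j\otimes V_i)\otimes_{\B_i}M_i,
\]
ordered lexicographically by $(i,j)$, form a block collection on $X/S$.

Apply Proposition~\ref{prop:sod} to $X_s\to X'_s$. It decomposes $\D^b(X_s)$ into the categories $\Perf(X'_s,\B_{i,s})$. Each of them is an orthogonal sum of copies of $\D^b(X'_s)$, embedded by tensoring with the bundles $V_{i,z}$. The $(i,j)$-th object restricts to a sum, with positive multiplicities, of the members of the $j$-th block in all these copies. This proves the claim.
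\end{proof}

\section{Uniqueness of the components}

\subsection{Characters of exceptional objects}

In this section and the next two, $K$ is a field with separable closure $K^s$ and Galois group $\G$. Further, $G$ is a simply connected semisimple $K$-group, and $X$ is a projective $G$-variety that is homogeneous over $\bar K$. We write $X^s=X_{K^s}$. Our aim is to attach a character to each exceptional object on $X^s$.

Fix a maximal torus and a Borel subgroup $T\leqslant B\leqslant G_{K^s}$. Let $\Lambda$ be the weight lattice, $W$ the Weyl group, and $\Xi$ the quotient of $\Lambda$ by the root lattice, that is, the character group of the centre. The group $\G$ acts on all of them through the finite group $\Gamma$ of diagram automorphisms. The representation ring $R=\Z[\Lambda]^W$ is graded by $\Xi$. A bar on $\Z[\Lambda]$ denotes the involution $e^\mu\mapsto e^{-\mu}$.

Over $\bar K$, the variety $X$ is equivariantly homeomorphic to a flag variety. The fixed scheme $(X^s)^T$ is smooth. So it consists of $N=|W/W_P|$ rational points, where $W_P$ is the stabilizer in $W$ of the unique $B$-fixed point $x$. The weights $\nu$ of the tangent space at $x$ are non-zero multiples of roots, since a subtorus killed by no root has only finitely many fixed points. The point $x$ defines the unique equivariant morphism
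\[
\rho\colon\Bor\to X
\]
from the variety of Borel subgroups. By uniqueness, $\rho$ is defined over $K$.

\begin{definition}
For $E\in\D^b_G(X^s)$, let $\ch E\in\Z[\Lambda]=K_0^G(\Bor^s)$ be the class of $\rho^*E$, that is, the character of the derived fibre at $x$. This construction is $\G$-equivariant. For two equivariant objects put
\[
\langle E,F\rangle=\sum_i(-1)^i[\Ext^i_{X^s}(E,F)]\in R .
\]
\end{definition}

Let $W^P$ be the set of minimal representatives of $W/W_P$; it is $\Gamma$-stable. The localization formula \cite{Tho92} reads
\begin{equation}\label{eq:loc}
\langle E,F\rangle=\sum_{w\in W^P}w\left(\frac{\overline{\ch E}\cdot\ch F}{\prod_\nu(1-e^{-\nu})}\right).
\end{equation}

By Lemma~\ref{lem:rigid}, an exceptional object $E\in\D^b(X^s)$ is equivariant in a unique way. So $\ch E$ is well defined, and $\langle E,E\rangle=1$. The centre of $G_{K^s}$ is diagonalizable and acts trivially on $X^s$. Since $E$ is indecomposable, the centre acts on it by a single character $\chi(E)\in\Xi$.

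\subsection{Brauer classes of exceptional objects}

In this section we show that the central character of an exceptional object determines the obstruction to its descent.

Let $E$ be a complex on a proper variety, defined over $K^s$, with $\End E=K^s$ and with $\G$-invariant isomorphism class. Isomorphisms $\phi_\sigma\colon\sigma^*E\to E$, chosen over a finite Galois extension, are compatible up to a $2$-cocycle. We denote its class by $\ob(E)\in\Br K$. With the appropriate sign convention, $\ob(E)=[\End M]$ whenever $M$ is defined over $K$ and $M_{K^s}\cong E^{\oplus d}$.

Tits \cite{Tit71} attaches to each $\chi\in\Xi^{\G}$ a class $\beta(\chi)\in\Br K$, compatibly with field extensions. By \cite[\S2]{MT95}, if $\mu\in\Lambda^{\G}$ lies over $\chi$, then the line bundle $\mathcal L_\mu$ on $\Bor^s$ satisfies
\begin{equation}\label{eq:tits}
\ob(\mathcal L_\mu)=\beta(\chi).
\end{equation}
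We fix the sign in the definition of $\beta$ by this formula.

\begin{proposition}\label{prop:brauer}
Let $E\in\D^b(X^s)$ be an exceptional object whose isomorphism class is $\G$-invariant. Then $\ob(E)=\beta(\chi(E))$.
\end{proposition}

\begin{proof}
Put $\alpha=\ob(E)-\beta(\chi(E))$ and $\ch E=\sum m_\mu e^\mu$. The function $\mu\mapsto m_\mu$ is $\Gamma$-invariant. We first show that
\begin{equation}\label{eq:kill}
|\Gamma\mu|\,m_\mu\,\alpha=0\qquad\text{for every }\mu\in\Lambda .
\end{equation}

We may assume that $\mu$ lies over $\chi(E)$. The cohomology sheaves $\mathcal H^i(E)$ are equivariant, hence locally free. The bundle $\rho^*\mathcal H^i(E)$ has a functorial filtration by the height of weights, and its associated graded bundle is $\bigoplus_\lambda\mathcal L_\lambda\otimes V_{i,\lambda}$ for certain vector spaces $V_{i,\lambda}$. The maps $\phi_\sigma$ are equivariant by Lemma~\ref{lem:rigid}, and $\Gamma$ preserves heights. So the stabilizer of $\mu$ in $\G$ acts on $\mathcal L_\mu\otimes V_{i,\mu}$ up to the cocycle of $E$.

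Let $K(\mu)$ be the fixed field of this stabilizer. By \eqref{eq:tits} over $K(\mu)$, the space $V_{i,\mu}$ carries a projective semilinear action with cocycle class $\alpha_{K(\mu)}$. Taking determinants gives $\dim V_{i,\mu}\cdot\alpha_{K(\mu)}=0$. The alternating sum over $i$, followed by corestriction to $K$, yields \eqref{eq:kill}.

It remains to show that the integers $|\Gamma\mu|\,m_\mu$ generate the unit ideal. Consider the ring of formal series $\sum n_\lambda e^\lambda$ supported in finitely many translates of the negative root cone. The group $\Gamma$ acts on this ring, and every $1-e^{-w\nu}$ is invertible in it. Let $c(\lambda)\in\Z$ be the constant term of
\[
\sum_{w\in W^P}\frac{e^{w\lambda}}{\prod_\nu(1-e^{-w\nu})}.
\]
The function $c$ is $\Gamma$-invariant, and so is $n_\mu:=\sum_{\mu'}m_{\mu'}c(\mu'-\mu)$. Taking constant terms in \eqref{eq:loc} with $F=E$, we find
\[
1=\sum_{\mu\in\Lambda}m_\mu n_\mu=\sum_{\mu\in\Lambda/\Gamma}|\Gamma\mu|\,m_\mu n_\mu .
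\]
Together with \eqref{eq:kill}, this gives $\alpha=0$.
\end{proof}

\subsection{Multiplicities of the components}

In this section we compare two block collections on $X/K$ and prove the uniqueness theorem.

A block collection with algebras $A_i$ splits over $K^s$ into a full exceptional collection $(E_j)_{j\in\Sigma}$. Here $\Sigma$ is the $\G$-set of $K^s$-points of the spectrum of the centre of $\prod A_i$, and $\G$ permutes the $E_j$ accordingly. The Bruhat decomposition over $\bar K$ shows that $|\Sigma|=N$. The central characters define an equivariant map $\chi\colon\Sigma\to\Xi$, and hence a $\Xi$-grading on the permutation lattice $\Z[\Sigma]$. We use primes for the data of a second block collection, and write $C_{\Sigma\Sigma'}$ for the matrix $(\langle E_j,E'_{j'}\rangle)$ over $R$. The matrix $C_{\Sigma\Sigma}$ is unitriangular. In particular, the characters $\ch E_j$ are distinct, so $\G$ acts on $\Sigma$ through $\Gamma$.

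\begin{definition}
The ring $R$ is a polynomial ring in the $W$-orbit sums of the fundamental weights. Let $\varepsilon\colon R\to\Z$ be the homomorphism sending all these generators to zero. The generators are permuted by $\Gamma$ and by the bar involution, so $\varepsilon$ is invariant under both. They are homogeneous, so $\varepsilon$ kills every homogeneous element of non-zero degree in $\Xi$.
\end{definition}

\begin{proposition}\label{prop:lattice}
The matrix $\varepsilon(C_{\Sigma\Sigma'})$ defines a $\Gamma$-equivariant isomorphism $\Z[\Sigma']\cong\Z[\Sigma]$ of $\Xi$-graded lattices.
\end{proposition}

\begin{proof}
By \eqref{eq:loc}, the pairing is the value of a diagonal sesquilinear form on the vectors $(w\ch E)_{w\in W^P}$. These vectors have $N$ coordinates, and both collections have $N$ members. Multiplicativity of determinants over the fraction field of $\Z[\Lambda]$ gives
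\[
\det C_{\Sigma\Sigma'}\cdot\det C_{\Sigma'\Sigma}=\det C_{\Sigma\Sigma}\cdot\det C_{\Sigma'\Sigma'}=1 .
\]
Hence $\varepsilon(C_{\Sigma\Sigma'})$ is invertible over $\Z$. It is equivariant because $\varepsilon$ is $\Gamma$-invariant. It respects the gradings because $\langle E_j,E'_{j'}\rangle$ is homogeneous of degree $\chi(j')-\chi(j)$.
\end{proof}

The next two lemmas pass from lattices to sets. The first uses an argument that goes back to Conlon \cite{Con69}.

\begin{lemma}\label{lem:conlon}
If $\Gamma$ has a normal $\ell$-subgroup with cyclic quotient, then $\Sigma\cong\Sigma'$ as $\Gamma$-sets over $\Xi$.
\end{lemma}

\begin{proof}
It suffices to show that, for each $\chi\in\Xi$, the fibres $\Sigma_\chi$ and $\Sigma'_\chi$ are isomorphic as sets with an action of the stabilizer $\Gamma_\chi$. By Burnside's theorem on marks, we need only compare the numbers of fixed points of each subgroup $H\leqslant\Gamma_\chi$.

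Such an $H$ has a normal $\ell$-subgroup $Q$ with $H/Q$ cyclic of order prime to $\ell$. Divide the $Q$-invariants of $\mathbb F_\ell[\Sigma_\chi]$ by the images of the transfers from all proper subgroups of $Q$. The result is the $H/Q$-module $\mathbb F_\ell[\Sigma_\chi^Q]$. Its Brauer character at a generator of $H/Q$ equals $|\Sigma_\chi^H|$. This number thus depends only on the lattice $\Z[\Sigma_\chi]$, and Proposition~\ref{prop:lattice} applies.
\end{proof}

\begin{lemma}\label{lem:grass}
Suppose that $X^s$ is a product of Grassmannians and that $G_{K^s}$ is the corresponding product of special linear groups. Then $\Sigma\cong\Sigma'$ as $\Gamma$-sets over $\Xi$.
\end{lemma}

\begin{proof}
On $\mathrm{Gr}(d,V)$ with $\dim V=n$, consider the Schur bundles $\mathbb S^\lambda\U^\vee$ for partitions $\lambda$ in the $d\times(n-d)$ box. Kapranov's computation \cite{Kap88} and the Jacobi--Trudi formula give
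\[
\langle\mathbb S^\lambda\U^\vee,\mathbb S^\mu\U^\vee\rangle=s_{\mu/\lambda}(V^\vee)=\det\bigl(h_{\mu_a-\lambda_b-a+b}(V^\vee)\bigr)_{1\le a,b\le d}.
\]
By \eqref{eq:loc}, this identity holds in every characteristic. All the indices are less than $n$. For $0<t<n$, the element $h_t(V^\vee)$ has non-zero degree in $\Xi$ and is killed by $\varepsilon$. So $\varepsilon$ takes this Gram matrix to the identity. The same holds for the Gram matrix $C$ of the $N$ external products of Schur bundles on $X^s$.

Since $C$ is invertible over $R$, the characters of the $E_j$ and of the $E'_{j'}$ are $R$-linear combinations of the characters of these bundles. Let $D$ and $D'$ be the matrices of coefficients. Then $C_{\Sigma\Sigma'}=\overline D^{\,t}CD'$, and likewise for the other Gram matrices. The matrix $\varepsilon(C_{\Sigma\Sigma})=\varepsilon(D)^t\varepsilon(D)$ is both symmetric and unitriangular, hence the identity. Thus $\varepsilon(D)$ is orthogonal, and so are $\varepsilon(D')$ and $\varepsilon(C_{\Sigma\Sigma'})$. An orthogonal integer matrix is a signed permutation matrix. By Proposition~\ref{prop:lattice}, the underlying bijection is equivariant and preserves $\chi$.
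\end{proof}

\begin{theorem}\label{thm:uniqueness}
Let $S$ be a regular connected scheme with function field $K$, and consider a homogeneous family over $S$ with generic fibre $X$ as above. Let $(\A_i)$ and $(\A'_j)$ be the algebras of two block collections on it.
\begin{enumerate}
\item Every simple factor of $(\A_i)_K$, with centre $L$, has class $\beta(\chi)\in\Br L$ for some $\chi\in\Xi$ defined over $L$.
\item If $\Gamma$ has a normal $\ell$-subgroup with cyclic quotient, or if $X_{\bar K}$ is a product of Grassmannians, then $\prod\A_i$ and $\prod\A'_j$ are Morita equivalent over $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Restrict both collections to $X$. A simple factor corresponds to the orbit of some $j\in\Sigma$. Its centre is the field of definition $K(j)$, and its class is $\ob(E_j)\in\Br K(j)$. Proposition~\ref{prop:brauer}, applied over $K(j)$, identifies this class with $\beta(\chi(j))$. This proves (1). It also shows that the Morita class of $\prod(\A_i)_K$ depends only on the $\G$-set $\Sigma$ over $\Xi$.

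Lemmas~\ref{lem:conlon} and~\ref{lem:grass} now give (2) over $K$. In the case of Grassmannians we take for $G$ the simply connected cover of $\mathrm{Aut}^\circ(X)$. Since $S$ is normal, the resulting isomorphism of the centres extends to an isomorphism of finite \'etale $S$-schemes. These schemes are regular, so their Brauer groups inject into those of their generic points \cite[Chapter~3]{CTS21}. The two algebras are therefore Morita equivalent over $S$.
\end{proof}

\begin{example}\label{ex:six}
Let $A$ be a central division algebra of degree $6$. The $2$-primary and $3$-primary parts of $[A]$ are $3[A]$ and $4[A]$. Hence $K\times A$ and $A^{\otimes3}\times A^{\otimes4}$ have isomorphic $K$-motives \cite{TVdB16}. The $K$-motive of $\mathrm{SB}(A)$ can thus be written with the tensor powers of $A$ of exponents
\[
0,1,2,3,4,5\qquad\text{or}\qquad 2,3,3,4,4,5 .
\]
By Theorem~\ref{thm:uniqueness}, only the first list comes from a semiorthogonal decomposition. For an example of outer type, take the unitary Grassmannian of \cite[Example~2.3.10]{AS26}. In the notation used there, every decomposition of its derived category into simple separable algebras has the components $k,k,k,A,A,A,B,B_L$, up to order and Morita equivalence.
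\end{example}

\begin{remark}\label{rem:open}
For a general finite group, isomorphic permutation lattices can come from non-isomorphic sets \cite{Sco93}. So Proposition~\ref{prop:lattice} alone does not remove the hypothesis on $\Gamma$. Since $\Gamma\leqslant S_3$ for absolutely simple groups, the undecided cases are products and Weil restrictions. For them, Theorem~\ref{thm:uniqueness} still shows that only Tits algebras occur. It also shows that the components of two decompositions agree over every extension of $K$ for which the image of the Galois group satisfies the hypothesis. We know of no example in which they differ over $K$.
\end{remark}

\begin{thebibliography}{TVdB16}\itemsep0pt

\bibitem[AS26]{AS26} A.~Ananyevskiy, A.~Samokhin, \emph{Semiorthogonal decompositions for families of twisted flag varieties}, arXiv:2609.05203.

\bibitem[BS21]{BS21} D.~Bergh, O.~M.~Schn\"urer, \emph{Decompositions of derived categories of gerbes and of families of Brauer--Severi varieties}, Doc. Math. 26 (2021), arXiv:1901.08945.

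\bibitem[Ber09]{Ber09} M.~Bernardara, \emph{A semiorthogonal decomposition for Brauer--Severi schemes}, Math. Nachr. 282 (2009), 1406--1413.

\bibitem[BGS14]{BGS14} C.~B\"ohning, H.-C.~Graf von Bothmer, P.~Sosna, \emph{On the Jordan--H\"older property for geometric derived categories}, Adv. Math. 256 (2014), 479--492.

\bibitem[BMS26]{BMS26} M.~Brion, M.~Maccan, S.~Srimathy, \emph{Complete homogeneous varieties over a field}, arXiv:2610.21497.

\bibitem[CTS21]{CTS21} J.-L.~Colliot-Th\'el\`ene, A.~N.~Skorobogatov, \emph{The Brauer--Grothendieck group}, Springer, 2021.

\bibitem[Con69]{Con69} S.~B.~Conlon, \emph{Monomial representations under integral similarity}, J. Algebra 13 (1969), 496--508.

\bibitem[Dem77]{Dem77} M.~Demazure, \emph{Automorphismes et d\'eformations des vari\'et\'es de Borel}, Invent. Math. 39 (1977), 179--186.

\bibitem[DRC25]{DRC25} A.~Dhillon, S.~Roy-Chowdhury, \emph{Semiorthogonal decompositions for generalised Severi--Brauer schemes}, J. Algebra 680 (2025), 70--95.

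\bibitem[Ela09]{Ela09} A.~D.~Elagin, \emph{Semiorthogonal decompositions of derived categories of equivariant coherent sheaves}, Izv. Math. 73 (2009), 893--920.

\bibitem[Kap88]{Kap88} M.~M.~Kapranov, \emph{On the derived categories of coherent sheaves on some homogeneous spaces}, Invent. Math. 92 (1988), 479--508.

\bibitem[Kuz06]{Kuz06} A.~Kuznetsov, \emph{Hyperplane sections and derived categories}, Izv. Ross. Akad. Nauk Ser. Mat. 70:3 (2006), 23--128.

\bibitem[Lie06]{Lie06} M.~Lieblich, \emph{Moduli of complexes on a proper morphism}, J. Algebraic Geom. 15 (2006), 175--206.

\bibitem[Mac23a]{Mac23a} M.~Maccan, \emph{Projective homogeneous varieties of Picard rank one in small characteristic}, arXiv:2303.12391.

\bibitem[Mac23b]{Mac23b} M.~Maccan, \emph{Parabolic subgroups in characteristics two and three}, arXiv:2312.00415.

\bibitem[MT95]{MT95} A.~S.~Merkurjev, J.-P.~Tignol, \emph{The multipliers of similitudes and the Brauer group of homogeneous varieties}, J. Reine Angew. Math. 461 (1995), 13--47.

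\bibitem[Pan94]{Pan94} I.~Panin, \emph{On the algebraic $K$-theory of twisted flag varieties}, $K$-Theory 8 (1994), 541--585.

\bibitem[Pol11]{Pol11} A.~Polishchuk, \emph{$K$-theoretic exceptional collections at roots of unity}, J. $K$-Theory 7 (2011), 169--201.

\bibitem[Sam01]{Sam01} A.~Samokhin, \emph{The derived category of coherent sheaves on $LG_3^{\mathbf C}$}, Russian Math. Surveys 56 (2001), 592--594.

\bibitem[Sam07]{Sam07} A.~Samokhin, \emph{Some remarks on the derived categories of coherent sheaves on homogeneous spaces}, J. London Math. Soc. 76 (2007), 122--134.

\bibitem[SvdK24]{SvdK24} A.~Samokhin, W.~van der Kallen, \emph{Highest weight category structures on $\mathrm{rep}(B)$ and full exceptional collections on generalized flag varieties over $\mathbb Z$}, arXiv:2407.13653.

\bibitem[Sco93]{Sco93} L.~L.~Scott, \emph{Integral equivalence of permutation representations}, in Group theory (Granville, OH, 1992), World Scientific, 1993, 262--274.

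\bibitem[TVdB16]{TVdB16} G.~Tabuada, M.~Van den Bergh, \emph{Noncommutative motives of separable algebras}, Adv. Math. 303 (2016), 1122--1161.

\bibitem[Tho92]{Tho92} R.~W.~Thomason, \emph{Une formule de Lefschetz en $K$-th\'eorie \'equivariante alg\'ebrique}, Duke Math. J. 68 (1992), 447--462.

\bibitem[Tit71]{Tit71} J.~Tits, \emph{Repr\'esentations lin\'eaires irr\'eductibles d'un groupe r\'eductif sur un corps quelconque}, J. Reine Angew. Math. 247 (1971), 196--220.

\bibitem[Wen93]{Wen93} C.~Wenzel, \emph{Classification of all parabolic subgroup-schemes of a reductive linear algebraic group over an algebraically closed field}, Trans. Amer. Math. Soc. 337 (1993), 211--218.

\end{thebibliography}
\end{document}
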